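\documentclass[11pt]{amsart}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Proposition}[thm]{Proposition}
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\p}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\hh}{\operatorname{h}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\disc}{\operatorname{disc}}
\numberwithin{equation}{section}

\begin{document}

\title[Elliptic curves and cubic fourfolds containing a plane]
{Elliptic curves and some rational cubic fourfolds containing a plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14E08; Secondary 14M20, 14J28, 14J70}
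\keywords{Cubic fourfolds, quadric fibrations, K3 surfaces, unirationality}

\begin{abstract}
Russo and Staglian\`o described the general member of Hassett's divisors
$\mathcal S_\delta\subset\mathcal C_8$ for $\delta=21,29,37,45,53,61,69$, proved
that these divisors are unirational, and constructed projective models of the
associated K3 surfaces. Their proof requires computer calculations for each
$\delta$. We prove their theorem by hand, with one argument for the seven values.
We build the sections of the quadric fibration from elliptic curves in
$\p^2\times\p^2$, and we degenerate the cubics containing them to cubics
containing two disjoint planes.
\end{abstract}

\maketitle

\section*{Introduction}

A very general complex cubic fourfold is irrational \cite{KKPY}. Many of the known
rational ones lie in the divisor $\mathcal C_8$ of cubics $X$ containing a plane
$P$; see \cite{Singh} for recent work on this locus. Projection from $P$ fibres $X$
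in quadric surfaces over $\p^2$, and $X$ is rational as soon as this fibration has a
rational section. Hassett \cite{Has99} showed that a section exists along countably
many irreducible divisors $\mathcal S_\delta\subset\mathcal C_8$, indexed by a
discriminant $\delta\equiv5\pmod 8$.

Hassett's argument uses periods and does not exhibit the section. Russo and
Staglian\`o \cite{RS} found explicit sections $S$ for the first seven values of
$\delta$. The union $P\cup S$ is then a \emph{reducible OADP surface}, which means
that a general point of $\p^5$ lies on exactly one line joining $P$ and $S$. Their
proof is a parameter count in the style of \cite{Nuer}. For each type of surface,
\emph{Macaulay2} is used to find a smooth cubic $X\supset P\cup S$, to compute
$\hh^0(\mathcal I_{P\cup S}(3))$ and $\hh^0(N_{S/X})$, and to study the map that
contracts the secant lines and the resulting model of the K3 surface.

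In this paper we give a proof that needs none of these calculations. To each
$\delta$ we attach a pair $(b,c)$ with $\delta=4b^2-20b+8c+21$:
\[
\begin{array}{c|ccccccc}
\delta&21&29&37&45&53&61&69\\ \hline
(b,c)&(3,3)&(3,4)&(3,5)&(3,6)&(3,7)&(5,5)&(5,6)
\end{array}
\]
Throughout the paper $(b,c)$ is one of these pairs, and
\[
\nu=b(b-3)/2,\qquad k=b(7-b)-c.
\]
Take $\nu+k$ general points of $\p^2$. Among the forms in $x=(x_0,x_1,x_2)$ that
are double at the first $\nu$ points and vanish at the others, choose a general $g$
of degree $b$ and a general triple $f=(f_0,f_1,f_2)$ of degree $b+1$. In $\p^5$,
with coordinates $(x;y)$, let $P=\{x=0\}$ and let $S$ be the surface parametrized by
$(gx;f)$. We say that $(S,P)$ has \emph{type $(b,c)$}. These are seven of the types
of \cite[Table 1]{RS}; see Remark \ref{types} and Table \ref{TAB}.

\begin{mainthm}[Russo--Staglian\`o]
Let $\delta\in\{21,29,37,45,53,61,69\}$.
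\begin{enumerate}
\item[{\rm(1)}] A general $[X]\in\mathcal S_\delta$ contains a reducible OADP
surface $P\cup S$ with $(S,P)$ of type $(b,c)$. The surface $S$ is rational, has at
most nodes, and is a section of the quadric fibration defined by $P$.
\item[{\rm(2)}] Both $\mathcal S_\delta$ and the divisor $\mathcal K_\delta$ of
associated K3 surfaces $(K_X,D_X)$, in the moduli space of polarized K3 surfaces of
degree $2$, are unirational.
\item[{\rm(3)}] For general $[X]\in\mathcal S_\delta$, the secant lines to
$P\cup S$ define an explicit birational map from $X$ to the Segre variety
$\p^2\times\p^2$, and an explicit smooth projective model $\widetilde U$ of $K_X$.
Its hyperplane class $H_X$ satisfies $\disc\langle H_X,D_X\rangle=-\delta$.
\end{enumerate}
\end{mainthm}

The idea of the proof is to replace $f$ by $\varepsilon f$ and let $\varepsilon$
tend to $0$. The surface $S$ meets the exceptional divisor $\p^2\times\p^2$ of
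$\Bl_P\p^5$ in an elliptic curve $E$ of bidegree $(b,c)$, which does not depend on
$\varepsilon$. The cubics through $P\cup S$ tend to the cubics $A+B$, where $A$ and
$B$ are forms of bidegrees $(1,2)$ and $(2,1)$ vanishing on $E$. Such a cubic
contains two disjoint planes and is governed by the K3 surface $\{A=B=0\}$. On this
surface, the number of cubics through $P\cup S$ follows from a lower bound for the
degrees of curves. The calculation of $\hh^0(N_{S/X})$ is replaced by the fact that
$E$ moves in a pencil. This gives $17$ moduli, and $\varepsilon$ gives the last one.

The K3 surface of a cubic with two disjoint planes is classical; see
\cite[\S1.2]{HasSurvey} and \cite{Wehler}. Producing curves on K3 surfaces with a
prescribed Picard lattice is a standard method, used for instance in
\cite{Mori,Knutsen}. The surfaces $S$, the incidence variety and the use of secant
lines come from \cite{RS}. The Chern class calculation in Proposition \ref{Gamma} is
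the analogue of one made by Staglian\`o for Verra fourfolds
\cite[Proposition 5]{Sta}. We do not treat the further examples and the Fano maps of
least degree tabulated in \cite{RS}, since the Main Theorem does not need them.

Section \ref{Prelim} states the results that we quote. Section \ref{Curves} deals
with the curves $E$, and Section \ref{Surfaces} with the surfaces $S$. Parts (1) and
(2) are proved in Section \ref{Degeneration}, and part (3) in Section \ref{Secants}.
Section \ref{Summary} lists the numerical invariants.

\section{Preliminaries}\label{Prelim}

We work over $\mathbb C$. Projective bundles parametrize lines.

\subsection{The divisors $\mathcal S_\delta\subset\mathcal C_8$}

Let $V$ be the $46$-dimensional space of cubic forms vanishing on $P=\{x=0\}$. We
write its elements as
\[
F=A(x,y)+B(x,y)+G(x),
\]
with $A$, $B$, $G$ of bidegrees $(1,2)$, $(2,1)$, $(3,0)$. We have
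$\Bl_P\p^5=\p(\mathcal V)$, where $\mathcal V=\cO^3\oplus\cO(-1)$ on $\p^2$ and the
vector $(y,z)$ over $x$ corresponds to $(zx;y)$. The exceptional divisor $z=0$ is
$\p^2\times\p^2$, with coordinates $(x,y)$. We write $D$ and $H$ for the hyperplane
classes of $\p^2$ and $\p^5$, and for their pullbacks. The quadric fibration of
$X=\{F=0\}$ is given by the $\cO(1)$-valued quadratic form
\begin{equation}\label{form}
A(x,y)+zB(x,y)+z^2G(x)
\end{equation}
on $\mathcal V$. If its discriminant sextic $\Delta_X$ is smooth, the double plane
branched along $\Delta_X$ is the \emph{associated K3 surface} $(K_X,D_X)$.

Let $h$ be the hyperplane class of a smooth cubic $X\supset P$. By definition,
$[X]\in\mathcal S_\delta$ if $\HH^{2,2}(X,\mathbb Z)$ has a saturated sublattice
$\langle h^2,P,Z\rangle$ of discriminant $\delta$ with $Z\cdot(h^2-P)$ odd.

\begin{thm}[Hassett]\label{Hassett}
\
\begin{enumerate}
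\item[{\rm(i)}] If $\mathcal S_\delta$ is nonempty, it is irreducible of dimension
$18$, and for its very general member $\HH^{2,2}(X,\mathbb Z)$ has rank $3$ and
discriminant $\delta$ \cite[\S4]{Has99}; see also \cite[Corollary 8.14]{YY}.
\item[{\rm(ii)}] A rank-two sublattice of $\HH^{2,2}(X,\mathbb Z)$ containing $h^2$
has discriminant at least $8$ \cite[Theorem 1.0.1]{Has00}.
\end{enumerate}
\end{thm}

\begin{thm}[{Voisin \cite[\S1]{Voisin}; see also \cite[Proposition 1]{ABBV}}]
\label{Voisin}
Suppose that $X$ and $\Delta_X$ are smooth. Up to sign, the transcendental lattice
of $X$ is a sublattice of index $1$ or $2$ in that of $K_X$. Moreover, $(K_X,D_X)$
determines $X$ up to finitely many choices.
\end{thm}

\subsection{Linear systems on K3 surfaces}

\begin{thm}\label{K3facts}
\
\begin{enumerate}
\item[{\rm(i)}] Every even lattice of signature $(1,2)$ is the Picard lattice of a
projective K3 surface \cite[Corollary 2.9]{Morrison}. After reflections and a change
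of sign, a given class of positive square may be assumed nef.
\item[{\rm(ii)}] If $Z$ is an integral curve on a K3 surface, then
$\HH^1(\cO(Z))=0$, and $|Z|$ has no base points if $Z^2\geq0$ \cite{SD}.
\item[{\rm(iii)}] On a K3 surface with no nonzero divisor class of square $0$, a
primitive ample class of square at least $4$ is very ample \cite{SD}.
\end{enumerate}
\end{thm}

\subsection{Cubic fourfolds containing two disjoint planes}

We call a pair $(A,B)$ \emph{good} if the scheme
$K=\{A=B=0\}\subset\p^2\times\p^2$ is a smooth surface, finite over both factors.
Then $K$ is a K3 surface and both projections are double covers. Write
$A=\sum x_ia_i(y)$ and $B=\sum q_i(x)y_i=q\cdot y$. By finiteness, the quadrics
$a_i$ have no common zero, and neither do the $q_i$.

\begin{Lemma}\label{twoplanes}
If $(A,B)$ is good, then $X=\{A+B=0\}$ is smooth, and $\Delta_X$ is the smooth
branch sextic of the first projection $K\to\p^2$.
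\end{Lemma}

\begin{proof}
The conditions on the $a_i$ and the $q_i$ say that $X$ is smooth along $x=0$ and
$y=0$. At any other singular point, Euler's formulas in $x$ and in $y$ give
$A+2B=2A+B=0$. This yields a point of $K$ where $dA+dB=0$, which is impossible.
Finally, the form $A+zB$ is degenerate exactly when the line $B(x,\cdot)=0$ is not
transverse to the conic $A(x,\cdot)=0$.
\end{proof}

\section{Elliptic curves in $\p^2\times\p^2$}\label{Curves}

Let $\mathcal H$ be the family of smooth genus one curves $E\subset\p^2\times\p^2$
with $D\cdot E=b$ and $H\cdot E=c$. Such a curve is given by an abstract curve, two
line bundles and two triples of sections. Hence $\mathcal H$ is irreducible, and
$\dim\mathcal H=3(b+c)$.

\begin{defin}
A curve $E\in\mathcal H$ is \emph{good} if the following open conditions hold.
\begin{enumerate}
\item[(a)] The forms of bidegrees $(1,2)$ and $(2,1)$ cut complete linear series on
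$E$.
\item[(b)] Both projections map $E$ birationally onto plane curves with at most
nodes, and $\cO_E(D)\not\simeq\cO_E(H)$.
\item[(c)] If $b=5$, let $(x,y),(x,y')\in E$ be the points over a node of the first
projection. The five lines $\langle y,y'\rangle$ so obtained have no common point.
\end{enumerate}
\end{defin}

\begin{Proposition}\label{existence}
There is a good pair $(A,B)$ whose surface $K$ contains a curve $E\in\mathcal H$
satisfying {\rm(a)}, and such that all members of the pencil $|E|$ are integral.
\end{Proposition}

\begin{proof}
Consider the even lattice with basis $D,H,E$ and Gram matrix
\[
\begin{pmatrix}2&5&b\\5&2&c\\b&c&0\end{pmatrix}.
\]
Its determinant is $2\varphi(b,c)$, where $\varphi(s,t)=5st-s^2-t^2$. We have
$\varphi(b,c)\geq27$, and $\varphi(b,c)\geq45$ if $b+c\geq9$. In particular the
signature is $(1,2)$. Let $K$ be a K3 surface with this Picard lattice on which
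$D+H$ is nef, and set $\deg Z=Z\cdot(D+H)$.

\emph{Curves on $K$ have large degree.} Let $Z$ be an integral curve, let
$s=Z\cdot D$ and $t=Z\cdot H$, and let $n$ be the coefficient of $E$ in $Z$. The
Gram determinant of $D,H,Z$ gives
\[
\tfrac34(\deg Z)^2\geq\varphi(s,t)=n^2\varphi(b,c)+\tfrac{21}2Z^2,
\qquad\text{and}\qquad \deg Z\equiv n(b+c)\pmod7 .
\]
We have $Z^2\geq-2$. If $n=0$ then $Z^2>0$, since $21$ is not a square and
$Z^2/2$ is a square modulo $3$. So $\varphi(s,t)>0$ in all cases. It follows that
$s,t>0$, and that $D$ and $H$ are ample.

If $n=0$ then $\deg Z\geq7$, and if $|n|\geq2$ then $\deg Z\geq11$. Let $|n|=1$. For
$b+c\leq8$ we get $\deg Z\geq3$ and $\deg Z\equiv0,\pm1\pmod 7$. For $b+c\geq9$ we
get $\deg Z\geq6$ and $\deg Z\equiv\pm2,\pm3\pmod 7$. Thus every curve has degree at
least $d_0$, where $d_0=6$ if $b+c\leq8$ and $d_0=7$ if $b+c\geq9$.

Every nonzero effective divisor of degree less than $2d_0$ is therefore integral.
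For any class $Z$ we deduce that
\begin{equation}\label{vanishing}
0<\deg Z<2d_0\ \text{ and }\ Z^2\geq-4\quad\Longrightarrow\quad\HH^1(K,Z)=0.
\end{equation}
Indeed, if $Z$ is effective this is Theorem \ref{K3facts}(ii), and otherwise
$-\hh^1(Z)=\chi(Z)\geq0$. In particular $|D|$ and $|H|$ are base-point-free nets,
$|E|$ is an elliptic pencil, and all their members are integral.

\emph{The two nets embed $K$ as a complete intersection.} They define a finite map
$\psi$ onto a surface $\overline K\subset\p^2\times\p^2$. Its degree divides $2$ and
$5$, so $\psi$ is birational and $\overline K$ has class $2D^2+5DH+2H^2$. No nonzero
form of bidegree $(1,1)$ vanishes on $\overline K$. Rank one is clearly impossible.
A relation $x_0y_0+x_1y_1=0$ would give $|D|$ and $|H|$ a common member. A form of
rank three defines the flag threefold, whose divisors have classes
$(iD+jH)(D+H)=iD^2+(i+j)DH+jH^2$.

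Since $\hh^0(K,D+2H)=\hh^0(K,2D+H)=17<18$, there are nonzero forms $A$ and $B$ of
bidegrees $(1,2)$ and $(2,1)$ vanishing on $\overline K$. They are irreducible, by
the above and because $\overline K$ dominates both factors. Their intersection has
the same class as $\overline K$, so it equals $\overline K$. Hence
$\omega_{\overline K}$ is trivial, and the conductor ideal of $\psi$ is isomorphic
to $\psi_*\omega_K$. This ideal has a nonzero global section, so it is the unit
ideal. Thus $\psi$ is an embedding and $(A,B)$ is good.

\emph{A smooth member of $|E|$ satisfies {\rm(a)}.} By the Koszul complex, the forms
of bidegrees $(1,2)$ and $(2,1)$ cut complete systems on $K$. It remains to see that
$\HH^1$ vanishes for $D+2H-E$ and $2D+H-E$. These classes have degree $21-b-c$, and
their squares $30-2(b+2c)$ and $30-2(2b+c)$ are at least $-4$. If $b+c\geq9$ we
apply \eqref{vanishing}. If $b+c\leq8$, then \eqref{vanishing} applies to $D+H-E$.
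We conclude by restricting the two classes to smooth genus two curves in $|H|$ and
$|D|$ respectively, where their degrees $9-c$ and $9-b$ exceed $2$.
\end{proof}

Let $\mathcal J$ be the variety of triples $(E,A,B)$ such that $E$ and $(A,B)$ are
good, $E\subset K$, and all members of $|E|$ are integral. Let $\Sigma_0\subset V$
be the closure of the set of the corresponding cubics $A+B$.

\begin{cor}\label{Sigma0}
The variety $\Sigma_0$ is nonempty and irreducible, of dimension $35$.
\end{cor}

\begin{proof}
A general $E\in\mathcal H$ satisfies (b), since its two plane images are general
projections of elliptic normal curves. For (c), fix the first projection and embed
$E$ in $\p^{c-1}$ by $|H|$. As $c\geq5$, any four points of $E$ are independent. So
three of the five chords in question are pairwise skew, and they remain so after a
general projection to $\p^3$. Their common transversals sweep out a quadric.
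Projecting from a point outside this quadric gives three lines with no common point.

The triples $(E,A,B)$ with $E$ satisfying (a) and $A|_E=B|_E=0$ form a vector bundle
of rank $36-3(b+c)$ over an open subset of $\mathcal H$. Each of the conditions
defining $\mathcal J$ is open in this bundle, and is satisfied somewhere, by the
above or by Proposition \ref{existence}. So $\mathcal J$ is irreducible of dimension
$36$. Elliptic curves on a K3 surface move in pencils, so the nonempty fibres of
$\mathcal J\to\Sigma_0$ have dimension one.
\end{proof}

\section{Reducible OADP surfaces from elliptic curves}\label{Surfaces}

Let $T$ be the blow-up of $\p^2$ at $\nu+k$ distinct ordered points, with
exceptional curves $N_1,\dots,N_\nu$ and $L_1,\dots,L_k$. On $T$ we set
\[
H=(b+1)D-2\sum N_i-\sum L_j.
\]

\begin{defin}
Let $g\in\HH^0(T,H-D)$ and $f\in\HH^0(T,H)^3$. We say that $(T,g,f)$ is a
\emph{lift} of a good curve $E$ if $f$ has no zero on the divisor $\{g=0\}$, and
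$(x,f)$ maps this divisor isomorphically onto $E$. We then identify the two curves,
and denote by $S\subset\p^5$ the image of $T$ under the morphism $(gx;f)$.
\end{defin}

\begin{Lemma}\label{lifts}
Every good curve has a lift. The lifts of all good curves form an irreducible
rational variety $\mathcal P$, whose general point gives a pair $(S,P)$ of type
$(b,c)$.
\end{Lemma}

\begin{proof}
The first projection of $E$ is a plane curve $\{g=0\}$ of degree $b$ with $\nu$
nodes. Let $T_0\supset E$ be the blow-up of $\p^2$ at the nodes, and consider
\begin{equation}\label{seq}
0\longrightarrow\cO_{T_0}(D)\xrightarrow{\ g\ }\cO_{T_0}(D+E)
\longrightarrow\mathcal L\longrightarrow0 .
\end{equation}
The line bundle $\mathcal L$ on $E$ has degree $b+b^2-4\nu=c+k$. Let
$\rho\in\HH^0(E,\mathcal L(-H))$. Since $\HH^1(T_0,D)=0$, there are sections
\begin{equation}\label{rho}
f_i\in\HH^0(T_0,D+E)\qquad\text{with}\qquad f_i|_E=\rho\,y_i .
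\end{equation}
As $k\geq4$, a general $\rho$ has $k$ distinct zeros, which avoid any given finite
set. Blowing them up gives a lift $(T,g,f)$.

For every lift we have $\HH^1(T,H)=0$, because $\HH^1(T,D)=\HH^1(E,H)=0$. We also
have $\HH^1(T,H-D)=\HH^1(E,H-D)=0$, by (b) and $c\geq b$. Over the open subset of
$(\p^2)^{\nu+k}$ where these two groups vanish, the triples $(T,g,f)$ form a vector
bundle, and $\mathcal P$ is a nonempty open subset of it.
\end{proof}

\begin{Proposition}\label{surface}
For every lift, $S$ is a rational section of the projection from $P$, and $P\cup S$
is a reducible OADP surface. The curve $C=P\cap S$ is the second projection of $E$.
The singularities of $S$ are $c(c-3)/2$ nodes, located at the nodes of $C$.
\end{Proposition}

\begin{proof}
Let $(x;y)\in\p^5$ be general. The $\p^3$ spanned by $P$ and this point meets
$S\setminus P$ only at $(g(x)x;f(x))$. It contains every line through $(x;y)$ that
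meets $P$. This proves the first assertion.

On $L_j$, the section $g$ vanishes at one point, where $f\neq0$. On $N_i$, it
vanishes at two points of $E$ with the same $x$, hence with different $y$. So $(f,g)$
embeds $L_j$ as a line and $N_i$ as a conic. The map $T\to\p^2$ is an isomorphism
away from these curves, and along them its differential kills only their tangent
directions. Therefore $T\to\Bl_P\p^5$ is an embedding, and $T\setminus E$ is embedded
in $\p^5\setminus P$.

The map $T\to\p^5$ is also immersive at a point $(x,y)\in E$. Indeed, the image of
its differential is spanned by the tangent to the corresponding branch of $C$ and by
a vector with component $x$ normal to $P$. The two points over a node of $C$ give
different tangents and different values of $x$. So the two tangent planes meet only
at the origin, and $S$ has a node there.
\end{proof}

\begin{rmk}\label{types}
The system $|H|$ on $T$ has dimension $c+2$ and cuts the complete series on $E$. By
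the proof above it embeds $T$ in $\p^{c+2}$, where $E$ spans a $\p^{c-1}$, and $S$
is the projection of $T$ from a $\p^{c-4}$ inside this span. This is the construction
of \cite{RS}. For $b=3$ we obtain the type denoted there by
$\mathfrak S\left(\begin{smallmatrix}4&k\\3&k\end{smallmatrix}\right)$.
For $b=5$, apply the Cremona transformation with line class
$D'=3D-N_1-\dots-N_4-2N_5$. Its exceptional curves are $N_i'=D-N_i-N_5$ for $i\leq4$
and $N_5'=2D-\sum N_i$. Then
\[
H=6D'-2\sum N_i'-\sum L_j,\qquad E=3D'-N_1'-\dots-N_4'-\sum L_j,
\]
which is the type
$\mathfrak S\left(\begin{smallmatrix}6&k&5\\3&k&4\end{smallmatrix}\right)$.
\end{rmk}

\begin{Lemma}\label{cubics}
Fix a lift of $E$, and let $V_S\subset V$ be the space of cubics containing
$P\cup S$.
\begin{enumerate}
\item[{\rm(i)}] If $B|_E=0$, then $G=-B(x,f)/g$ is a cubic form and $B+G\in V_S$.
\item[{\rm(ii)}] If $A|_E=0$, then $A+B_1+G_1\in V_S$ for some $B_1$ and $G_1$.
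\item[{\rm(iii)}] $\dim V_S=36-3(b+c)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The cubic $A+B+G$ contains $S$ if and only if
\begin{equation}\label{contain}
A(x,f)+gB(x,f)+g^2G(x)=0 .
\end{equation}
A section of $2D+H$ on $T$ that vanishes on $E$ is $g$ times a section of $3D$, that
is, $g$ times a cubic form. This gives (i). In (ii) we have $A(x,f)=g\sigma$ with
$\sigma\in\HH^0(T,2D+H)$. By (a) there is a $B_1$ such that $\sigma+B_1(x,f)$
vanishes on $E$, and we write this section as $-gG_1$. Conversely, \eqref{contain}
forces $A|_E=0$, and it forces $B|_E=0$ when $A=0$. By (a) we get
$\dim V_S=(18-b-2c)+(18-2b-c)$.
\end{proof}

\begin{Lemma}\label{disc}
A smooth cubic $X$ containing $P\cup S$ belongs to $\mathcal S_\delta$.
\end{Lemma}

\begin{proof}
On $T$ we have $H=D+E$ and $E^2=-K_T\cdot E=c-b$. So $h^2\cdot S=b+c+1$ and
$H\cdot K_T=b-c-3$. The preimage of $P$ in $T$ is the divisor $E$, and
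$c_1(N_{P/X})=0$. The excess intersection formula and the double point formula
\cite[Theorems 6.3 and 9.3]{Fulton} give $P\cdot S=-E^2=b-c$ and
\[
S^2=6H^2+3H\cdot K_T+K_T^2-\chi_{\rm top}(T)+c(c-3)=b^2-2b+c^2+2c+3 .
\]
Thus $S\cdot(h^2-P)=2c+1$ is odd. Since $h^4=P^2=3$ and $h^2\cdot P=1$, we find
\[
\disc\langle h^2,P,S\rangle=4b^2-20b+8c+21=\delta .
\]
The lattice is saturated if $\delta$ is squarefree, which leaves $\delta=45$. In that
case $(h^2\cdot S,P\cdot S,S^2)=(10,-3,54)$, and a larger lattice would have index
$3$. Pairing with $h^2$ and $P$ shows that it would contain $Z=(S+2P)/3$. But
$\disc\langle h^2,Z\rangle=2$, contrary to Theorem \ref{Hassett}(ii).
\end{proof}

\section{Degeneration and construction of the divisors
$\mathcal S_\delta\subset\mathcal C_8$}\label{Degeneration}

By Lemmas \ref{lifts} and \ref{cubics}, the spaces $V_S$ form a vector bundle
$\mathcal I\to\mathcal P$, and $\mathcal I$ is an irreducible rational variety. Let
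$\Sigma\subset V$ be the closure of its image.

Let $(E,A,B)\in\mathcal J$ and let $(T,g,f)$ be a lift of $E$. For
$\varepsilon\neq0$, the triple $(T,g,\varepsilon f)$ is also a lift. With $G$, $B_1$,
$G_1$ as in Lemma \ref{cubics}, equation \eqref{contain} shows that its surface lies
on the cubic
\begin{equation}\label{family}
F_\varepsilon=A+B+\varepsilon(B_1+G)+\varepsilon^2G_1 .
\end{equation}
Letting $\varepsilon\to0$, we get $\Sigma_0\subset\Sigma$. The next lemma says that,
for suitable choices, the plane $y=0$ of $\{F_0=0\}$ does not follow this deformation
to first order.

\begin{Lemma}\label{transverse}
Let $(E,A,B)\in\mathcal J$, with $B=q\cdot y$. A general member of the pencil $|E|$
on $K$ has a lift for which $G=-q\cdot f/g$ does not lie in the ideal
$(q)=(q_0,q_1,q_2)$.
\end{Lemma}

\begin{proof}
Let $R=\mathbb C[x]/(q)$, and let $\mathcal M$ be the kernel of $q:\cO^3\to\cO(2)$
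on $\p^2$. Then $\mathcal M^\vee\simeq\mathcal M(2)$ and
$\HH^1(\mathcal M(j-2))=R_j$. The surface $K$ is a divisor of relative degree two in
$\p(\mathcal M)=\{B=0\}$, so the direct image of $\cO_K(H)$ is $\mathcal M^\vee$.
Hence
\begin{equation}\label{module}
\HH^1(K,H+(j-4)D)=\HH^1(\p^2,\mathcal M^\vee(j-4))=R_j,
\end{equation}
compatibly with multiplication by forms. Let $\xi$ be the class corresponding to
$1\in R_0$.

We first consider one good member of the pencil, still denoted by $E$. For $f$ as in
\eqref{rho}, let $\lambda(\rho)\in R_3$ be the class of $G$. Up to sign, $\lambda$ is
the linear map
\[
\HH^0(E,\mathcal L(-H))\xrightarrow{\ y\ }\HH^0(E,\mathcal M\otimes\mathcal L)
\xrightarrow{\ \partial\ }\HH^1(T_0,\mathcal M(D))=R_3,
\]
where $\partial$ is the coboundary of \eqref{seq} tensored with $\mathcal M$. The
Serre dual of $\partial$ is restriction to $E$ on
$\HH^1(T_0,\mathcal M^\vee(K_{T_0}-D))$. This space is spanned by $n\xi$, where $n$
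is an equation of $\sum N_i$. So $\lambda\neq0$ if and only if
\begin{equation}\label{criterion}
n|_E\cdot\xi|_E\neq0\quad\text{in}\quad\HH^1\bigl(E,H-4D+\textstyle\sum N_i\bigr).
\end{equation}

Next we find one form $\theta(x)$ of degree $b-3$ that cuts the divisor of $n|_E$ on
every good member. If $b=3$, take $\theta=1$. If $b=5$, let $\pi:K\to\p^1$ be the
pencil and $\iota$ the involution of the first projection. By (b),
$\pi\neq\pi\circ\iota$. The divisor $\{\pi=\pi\circ\iota\}$ has class
$E+\iota E=5D$, and it contains the ramification curve, of class $3D$. The residual
divisor is cut by a conic $\theta$. On a good member, $\theta$ vanishes at the ten
points over the nodes, and these are all its zeros because $2D\cdot E=10$.

We have $\theta\notin(q)$. This is clear for $b=3$. For $b=5$, suppose that
$\theta=q\cdot a$ with $0\neq a\in\mathbb C^3$. The line in (c) attached to a node
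$x$ has equation $q(x)\cdot y=0$, and $\theta(x)=0$. So the five lines pass through
$a$, a contradiction.

By \eqref{module}, $\theta\xi$ is a nonzero element of $\HH^1(K,\mathcal N)$, where
$\mathcal N=\cO_K(H+(b-7)D)$. The fibres of the pencil $\pi$ are integral, and
$\mathcal N$ has degree $-k<0$ on them. Hence $\pi_*\mathcal N=0$, the sheaf
$R^1\pi_*\mathcal N$ is locally free and commutes with base change, and $\theta\xi$
is a nonzero section of it. So \eqref{criterion} holds on a general member, and
$\lambda(\rho)\neq0$ for general $\rho$.
\end{proof}

\begin{Proposition}\label{dimension}
We have $\dim\Sigma\geq45$. At a general point of $\mathcal I$, the cubic $X$ and the
sextic $\Delta_X$ are smooth, and $\Delta_X$ avoids the $\nu+k$ blown-up points.
\end{Proposition}

\begin{proof}
The substitutions $y\mapsto y+l(x)$, with $l$ a triple of linear forms, form a group
$\mathbb C^9$. It preserves $\Sigma$, since $(T,g,f-gl)$ is a lift whenever $(T,g,f)$
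is. Let $\Sigma_1\subset\Sigma$ be the closure of the image of the action map
$\mathbb C^9\times\Sigma_0\to V$, and let $A+B\in\Sigma_0$ be general. By generic
smoothness and equivariance, the differential of this map at $(0,A+B)$ surjects onto
the tangent space of $\Sigma_1$ at $A+B$, which is a smooth point. The component of
bidegree $(3,0)$ of this differential is $q\cdot l$. It vanishes only for $l=0$,
because $q$ is a regular sequence of quadrics. So the differential is injective, and
$\dim\Sigma_1=9+35=44$ by Corollary \ref{Sigma0}. Moreover, every tangent vector to
$\Sigma_1$ at $A+B$ has its component of bidegree $(3,0)$ in $(q)$. By Lemma
\ref{transverse}, some curve \eqref{family} lies in $\Sigma$ but not in $\Sigma_1$.
As $\Sigma$ is irreducible, $\dim\Sigma\geq45$.

The other assertions are open conditions on $\mathcal I$, so by \eqref{family} it is
enough to check them for $F_0$. Smoothness is Lemma \ref{twoplanes}. The $\nu$ nodes
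have two preimages in $K$, so they are not on the branch curve. The same holds for
the images of the $k$ zeros of a general $\rho$.
\end{proof}

\begin{proof}[Proof of parts {\rm(1)} and {\rm(2)} of the Main Theorem]
A smooth cubic fourfold contains finitely many planes, and the stabilizer of $P$ in
$\operatorname{GL}_6$ has dimension $27$. By Proposition \ref{dimension}, the image
of $\mathcal I\dashrightarrow\mathcal C_8$ has dimension at least $45-27=18$. It lies
in $\mathcal S_\delta$ by Lemma \ref{disc}, so it is dense in $\mathcal S_\delta$ by
Theorem \ref{Hassett}(i). Lemma \ref{lifts} and Proposition \ref{surface} now give
(1). The rational variety $\mathcal I$ dominates $\mathcal S_\delta$. It therefore
dominates the closure $\mathcal K_\delta$ of the locus of associated K3 surfaces,
which is a divisor by Theorem \ref{Voisin}. This gives (2).
\end{proof}

\section{Secant lines and projective models of the associated K3 surface}
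\label{Secants}

We fix a general point of $\mathcal I$, with lift $(T,g,f)$ and cubic $F=A+B+G$.

\subsection{The birational map to $\p^2\times\p^2$}\label{birational}

Consider
\[
\mu:\p^5\dashrightarrow\p^2\times\p^2\subset\p^8,\qquad
\mu(x;y)=\bigl(x,\ g(x)y-f(x)\bigr).
\]
Its fibre over a general point $(x,w)$ is the secant line joining $(gx;f)\in S$ to
$(0;w)\in P$. By \eqref{contain},
\[
F(gx;f+tw)=gt\bigl(\beta(x,w)+tA(x,w)\bigr),\qquad
\beta=\sum_i w_i\frac{\partial A}{\partial y_i}(x,f)+gB(x,w).
\]
Since $X$ is smooth, $A\neq0$. So $\mu|_X$ is birational, with inverse
\[
(x,w)\longmapsto\bigl(A(x,w)\,gx;\ A(x,w)f-\beta(x,w)\,w\bigr).
\]
Where $g\neq0$, the secant lines contained in $X$ are given by $A=\beta=0$.

\subsection{The secant lines contained in $X$}

On $T$, the vector $v=(f,g)$ defines a subbundle $\cO(-H)\subset\mathcal V$,
isotropic for \eqref{form}. Let $u:\mathcal V\to\cO(H+D)$ be the pairing with $v$.
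It is surjective, because $v$ never passes through a singular point of a quadric.
Indeed, over the blown-up points the quadrics are smooth. Elsewhere $v$ is a local
section of $\Bl_PX\to\p^2$, so this morphism of smooth varieties is smooth along $v$.

Hence $\mathcal G=\ker(u)/\cO(-H)$ is a bundle of rank two with an induced quadratic
form. Locally $\mathcal V$ is the orthogonal sum of $\mathcal G$ and a hyperbolic
plane, so the two forms have the same discriminant. The isotropic lines of
$\mathcal G$ therefore form the double cover $\widetilde K\subset\p(\mathcal G)$ of
$T$ branched along the pullback of $\Delta_X$. Thus
$\widetilde K=K_X\times_{\p^2}T$, and $\tau:\widetilde K\to K_X$ is the blow-up of
$2(\nu+k)$ points. A point of $\widetilde K$ is a point of $T$ together with a line
through it in its quadric. So $\widetilde K$ parametrizes the secant lines to
$P\cup S$ contained in $X$. Let $\eta$ be the class of $\cO_{\p(\mathcal G)}(1)$, and
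set
\[
\Gamma=\tau_*(\eta|_{\widetilde K})\in\Pic(K_X).
\]

\begin{Proposition}\label{Gamma}
We have $\Gamma\cdot D_X=5$ and $\Gamma^2=(25-\delta)/2$. Hence
$\disc\langle\Gamma,D_X\rangle=-\delta$.
\end{Proposition}

\begin{proof}
We argue as in \cite[Proposition 5]{Sta}. The total Chern class of $\mathcal G$ is
\[
\frac{1-D}{(1-H)(1+H+D)},
\]
so $c_1=-2D$ and $c_2=H^2+H\cdot D+2=2b+c+4$. On $\p(\mathcal G)$ we have
$\eta^2=2D\eta-c_2$ and $[\widetilde K]=2\eta+D$. On $\widetilde K$ this gives
$\eta\cdot D=5$ and $\eta^2=10-2c_2$.

An exceptional curve of $T$ lies on a smooth quadric, with bidegree $(e,e')=(1,0)$
for the lines $L_j$ and $(1,1)$ for the conics $N_i$. The lines of one ruling through
its points form a bundle $\cO(-e)^{2}$, which contains $\cO(-H)=\cO(-e-e')$. So $\eta$
has degree $e-e'$ on one of the two curves of $\widetilde K$ above it, and $e'-e$ on
the other. Therefore
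\[
\Gamma^2=\eta^2+2k=2+10b-2b^2-4c=(25-\delta)/2.\qedhere
\]
\end{proof}

\subsection{Projective models of $K_X$}

\begin{Proposition}\label{ample}
The class $\Gamma+mD_X$ is very ample for every $m\geq2$.
\end{Proposition}

\begin{proof}
As $|D_X|$ has no base points, it suffices to treat $\Gamma'=\Gamma+2D_X$. We have
$\Gamma'\cdot D_X=9$, so $\Gamma'$ is primitive, and $\Gamma'^2=(81-\delta)/2\geq6$.
The class $\Gamma'$ is defined in the family over an open subset of $\mathcal I$, and
very ampleness is an open condition for K3 surfaces. So we may take $X$ very general
in $\mathcal S_\delta$. Its transcendental lattice then has odd discriminant
$\pm\delta$, and the index in Theorem \ref{Voisin} is $1$. Thus $\Pic(K_X)$ has rank
two and discriminant $-\delta$, so it equals $\langle\Gamma',D_X\rangle$.

Let $Z$ be a class, $n$ the coefficient of $\Gamma'$ in $Z$, and $d=Z\cdot D_X$. Then
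\[
d^2-2Z^2=n^2\delta,\qquad 2\,Z\cdot\Gamma'=9d-n\delta .
\]
Since $\delta$ is not a square, no nonzero class has square $0$. If $Z$ is a
$(-2)$-curve, then $d>0$, $n\neq0$, and
$81d^2-n^2\delta^2=n^2\delta(81-\delta)-324>0$, so $Z\cdot\Gamma'>0$. Hence $\Gamma'$
is ample, and Theorem \ref{K3facts}(iii) applies.
\end{proof}

\begin{proof}[Proof of part {\rm(3)} of the Main Theorem]
The birational map is $\mu|_X$. Fix $m\geq2$ and set $H_X=\Gamma+mD_X$. By
Propositions \ref{Gamma} and \ref{ample}, $|H_X|$ embeds $K_X$ as a smooth surface
$\widetilde U$, and $\disc\langle H_X,D_X\rangle=-\delta$.

It remains to write this embedding in terms of secant lines. Let $\Omega\subset\p^2$
be the complement of the blown-up points. Removing finitely many points from $K_X$
does not change the sections of $H_X$, so
$\HH^0(K_X,H_X)=\HH^0(\Omega,\mathcal G^\vee(m))$. A local section of
$\mathcal G^\vee$ is a covector $a$ with $a(v)=0$, taken modulo $u$. The map
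$a\mapsto\omega=u\wedge a$ identifies these sections with the alternating forms on
$\mathcal V$ such that
\begin{equation}\label{linear}
\omega v=0,\qquad\omega\wedge u=0 .
\end{equation}
Such forms extend from $\Omega$ to $\p^2$. So $\HH^0(K_X,H_X)$ is the space of
solutions of the linear equations \eqref{linear} in skew-symmetric matrices
$(\omega_{ij})_{0\leq i,j\leq3}$ of forms in $x$, where $\deg\omega_{ij}=m+b+2$ and
$\deg\omega_{i3}=m+b+3$ for $i,j\leq2$.

Let $\omega^{(0)},\dots,\omega^{(r)}$ be a basis of this space. A general secant line
contained in $X$ is spanned by $v(x)$ and $\widehat w=(w,0)$, with
$A(x,w)=\beta(x,w)=0$. Since $u(\widehat w)=0$, we have
$\omega^{(i)}\widehat w=\lambda_iu$ for scalars $\lambda_i$. The embedding sends this
line to $(\lambda_0:\dots:\lambda_r)\in\widetilde U$.
\end{proof}

\section{Summary table of examples}\label{Summary}

Table \ref{TAB} collects the invariants given by the formulas above. The third column
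is the corresponding row of \cite[Table 1]{RS}. The lattices computed in those rows
are our $\langle H_X,D_X\rangle$, with $m=2$ for $\delta\leq45$ and $m=3$ for
$\delta\geq53$. In all cases $H_X\cdot D_X=2m+5$.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c|c|c|c|c}
$\delta$&$(b,c)$&row&$\deg S$&nodes&$\hh^0(\mathcal I_{P\cup S}(3))$
&$H_X^2$ $(m=2)$&$H_X^2$ $(m=3)$\\ \hline
21&$(3,3)$&1&7&0&18&30&50\\
29&$(3,4)$&2&8&2&15&26&46\\
37&$(3,5)$&6&9&5&12&22&42\\
45&$(3,6)$&12&10&9&9&18&38\\
53&$(3,7)$&18&11&14&6&14&34\\
61&$(5,5)$&19&11&5&6&10&30\\
69&$(5,6)$&23&12&9&3&6&26
\end{tabular}
\medskip
\caption{The seven families.}\label{TAB}
\end{table}

\begin{thebibliography}{ABBV14}

\bibitem[ABBV14]{ABBV}
A.~Auel, M.~Bernardara, M.~Bolognesi and A.~V\'arilly-Alvarado, \emph{Cubic
fourfolds containing a plane and a quintic del Pezzo surface}, Algebr. Geom.
\textbf{1} (2014), 181--193.

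\bibitem[Ful98]{Fulton}
W.~Fulton, \emph{Intersection theory}, second ed., Springer, 1998.

\bibitem[Has99]{Has99}
B.~Hassett, \emph{Some rational cubic fourfolds}, J. Algebraic Geom. \textbf{8}
(1999), 103--114.

\bibitem[Has00]{Has00}
B.~Hassett, \emph{Special cubic fourfolds}, Compositio Math. \textbf{120} (2000),
1--23.

\bibitem[Has16]{HasSurvey}
B.~Hassett, \emph{Cubic fourfolds, K3 surfaces, and rationality questions},
Rationality problems in algebraic geometry, Lecture Notes in Math. 2172, Springer,
2016, 29--66.

\bibitem[KKPY25]{KKPY}
L.~Katzarkov, M.~Kontsevich, T.~Pantev and T.~Y.~Yu, \emph{Birational invariants
from Hodge structures and quantum multiplication}, arXiv:2508.05105.

\bibitem[Knu02]{Knutsen}
A.~L.~Knutsen, \emph{Smooth curves on projective K3 surfaces}, Math. Scand.
\textbf{90} (2002), 215--231.

\bibitem[Mori84]{Mori}
S.~Mori, \emph{On degrees and genera of curves on smooth quartic surfaces in
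$\p^3$}, Nagoya Math. J. \textbf{96} (1984), 127--132.

\bibitem[Morr84]{Morrison}
D.~R.~Morrison, \emph{On K3 surfaces with large Picard number}, Invent. Math.
\textbf{75} (1984), 105--121.

\bibitem[Nue17]{Nuer}
H.~Nuer, \emph{Unirationality of moduli spaces of special cubic fourfolds and K3
surfaces}, Algebr. Geom. \textbf{4} (2017), 281--289.

\bibitem[RS26]{RS}
F.~Russo and G.~Staglian\`o, \emph{Some rational cubic fourfolds containing a plane
and their associated K3 surfaces}, arXiv:2611.40083.

\bibitem[SD74]{SD}
B.~Saint-Donat, \emph{Projective models of K3 surfaces}, Amer. J. Math. \textbf{96}
(1974), 602--639.

\bibitem[Sin26]{Singh}
S.~K.~Singh, \emph{Rationality of cubic fourfolds containing a plane},
arXiv:2611.39155.

\bibitem[Sta26]{Sta}
G.~Staglian\`o, \emph{Rational surfaces in Verra fourfolds and their associated K3
surfaces}, arXiv:2612.19960.

\bibitem[Voi86]{Voisin}
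C.~Voisin, \emph{Th\'eor\`eme de Torelli pour les cubiques de $\p^5$}, Invent. Math.
\textbf{86} (1986), 577--601.

\bibitem[Weh88]{Wehler}
J.~Wehler, \emph{K3-surfaces with Picard number 2}, Arch. Math. \textbf{50} (1988),
73--82.

\bibitem[YY23]{YY}
S.~Yang and X.~Yu, \emph{On lattice polarizable cubic fourfolds}, Res. Math. Sci.
\textbf{10} (2023); arXiv:2103.09132.

\end{thebibliography}

\end{document}
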